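\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sss}{\Sigma_{\mathrm{ss}}}
\newcommand{\So}{\Sigma_{\mathrm{o}}}
\newcommand{\Spm}{\Sigma_{\mathrm{pm}}}
\newcommand{\Ssp}{\Sigma_{\mathrm{sp}}}
\DeclareMathOperator{\Gal}{Gal}
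\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ak}{Ak}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\rec}{rec}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\begin{document}
\title{Akashi series and Euler characteristics of signed Selmer groups over arbitrarily ramified $p$-adic Lie extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize
\noindent Let $p$ be an odd prime and $E$ an elliptic curve over a number field. Lei and Lim computed the Akashi series of the signed Selmer groups of $E$ over those $\Zp^d$-extensions which are unramified over the cyclotomic one at the supersingular primes. We determine exactly when a signed local condition lifts to a given $p$-adic Lie extension. Under the usual torsion hypotheses, we compute the Akashi series for every lift, with no restriction on the Galois group, the ramification at $p$ or the reduction of $E$. We also decide when the Euler characteristic exists. For $E/\QQ$ with $a_p=0$ and a suitable lift, the formula over $\QQ(E[p^\infty])$ holds unconditionally.
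\end{abstract}

\section{Introduction}
We fix an odd prime $p$ once and for all. Let $E$ be an elliptic curve over a number field $F$, and let $F^\cyc$ be the cyclotomic $\Zp$-extension of $F$. We call a Galois extension $F_\infty/F$ \emph{admissible} if it contains $F^\cyc$, only finitely many primes ramify in it, and $G=\Gal(F_\infty/F)$ is a $p$-adic Lie group. Put $H=\Gal(F_\infty/F^\cyc)$ and $\Ga=G/H$. When $E$ is ordinary above $p$, the Euler characteristic and the Akashi series of the Selmer group over $F(E[p^\infty])$ were computed by Coates--Howson \cite{CH} and Coates--Schneider--Sujatha \cite{CSS}. Other admissible extensions were treated by Zerbes \cite{Ze} and Lim \cite{LimOrd}. These works assume at least that the Selmer group is cotorsion, and they allow ramification at $p$.

At a supersingular prime one uses instead the plus and minus local conditions of Kobayashi \cite{Kob}. These were extended by Kim \cite{KimPM,Kim14} and by Kitajima--Otsuki \cite{KO}, and the $\Ga$-Euler characteristics of the resulting Selmer groups were computed in \cite{KimPM,AL}. Write $\Sss$ for the set of primes of $F$ above $p$ of potentially supersingular reduction. The usual setting is the following.
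\begin{itemize}
\item[(K)] The set $\Sss$ is not empty. For $v\in\Sss$, the extension $F_v/\Qp$ is unramified, and $E/F_v$ comes from a curve over $\Qp$ with good reduction and $a_p=0$.
\end{itemize}
In this setting, Lei and Lim \cite[Theorem 1.1]{LL} computed the Akashi series when $G\cong\Zp^d$, $E$ is semistable above $p$, and
\begin{itemize}
\item[(S4)] the primes above $\Sss$ are unramified in $F_\infty/F^\cyc$.
\end{itemize}
They obtained the Euler characteristic under a further hypothesis (S5), which asks for good reduction above $p$ and for $4\nmid[F_v:\Qp]$ whenever the sign at $v$ is $+$. Later work treats truncated Euler characteristics \cite{RS}, and finite Galois extensions which are unramified \cite{LimCoh} or weakly ramified \cite{FM} at the supersingular primes.

Hypothesis (S4) excludes the $\Zp^2$-extension of an imaginary quadratic field in which $p$ is inert, the false Tate curve extensions, and $F(E[p^\infty])$. It is imposed for want of a descent theory in ramified towers; see \cite[Remark 4.10]{LL} and \cite[\S6]{LZ}. We supply such a theory by taking as a definition the freeness property proved in \cite{KO,LL}.

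Let $K/\Qp$ be finite, let $E/K$ have potentially supersingular reduction, and let $K_\infty\supseteq K^\cyc$ be a $p$-adic Lie extension of $K$. A \emph{signed condition} over $K_\infty$ is a Galois stable subgroup of $H^1(K_\infty,E[p^\infty])$ such that the quotient by it is cofree of corank $[K:\Qp]$ over the Iwasawa algebra of $\Gal(K_\infty/K)$. It is a \emph{lift} of a signed condition $\cL$ over $K^\cyc$ if its inverse image under restriction is $\cL$. Kobayashi's subgroups are signed conditions, and the subgroups used in \cite{LL} are lifts of them.

\begin{theorem}[Theorem \ref{thm:lift}]\label{thm:L}
A signed condition over $K^\cyc$ lifts to $K_\infty$ if and only if it contains the kernel of $H^1(K^\cyc,E[p^\infty])\to H^1(K_\infty,E[p^\infty])$. Each of Kobayashi's conditions lifts to every pro-$p$ extension $K_\infty/K$, and its lifts are precisely the maximal Galois stable subgroups having it as inverse image.
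\end{theorem}

Choose a signed condition and a lift at each $v\in\Sss$, and denote the resulting dual Selmer groups by $X^\cL(E/F^\cyc)$ and $X^\cL(E/F_\infty)$. For a finite prime $v$ of $F$, fix a prime $w$ of $F_\infty$ above it, with decomposition groups $G_v$, $H_v$ and $\Ga_v$. Let $R$ be the set of $v\nmid p$ with infinite inertia group in $G$. For $v\in R$, let $P_v(Nv^{-s})^{-1}$ be the Euler factor of $E$ and $\gamma_v\in\Ga$ the Frobenius. Let $\Spm$ (resp.\ $\Ssp$) be the set of $v\mid p$ of potentially (resp.\ split) multiplicative reduction, and let $D_v$ be the usual corank one quotient of $E[p^\infty]$ (see \S\ref{S:ord}). Finally, put
\[\ve(H,B)=\prod_{i\ge1}\Char_\Ga\big(H^i(H,B)^\vee\big)^{(-1)^{i-1}}.\]
We say that $G$ is \emph{of solvable type} if $H$ has a finite filtration by closed normal subgroups of $G$ whose successive quotients have the form $\Zp^r$.

\begin{theorem}[Theorem \ref{thm:main} and Proposition \ref{prop:tors}]\label{thm:A}
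Let $E/F$ be any elliptic curve and $F_\infty/F$ any admissible extension. If $X^\cL(E/F^\cyc)$ and $X^\cL(E/F_\infty)$ are torsion, then the Akashi series of the latter is well-defined, and up to a unit
\[\Ak_H\big(X^\cL(E/F_\infty)\big)=\Char_\Ga\big(X^\cL(E/F^\cyc)\big)\cdot\prod_{v\in R}P_v(Nv^{-1}\gamma_v)\cdot\frac{\prod_{v\in\Spm}\ve\big(H_v,D_v(F_{\infty,w})\big)}{\ve\big(H,E(F_\infty)[p^\infty]\big)}.\]
The second torsion hypothesis follows from the first if $G$ is of solvable type, or if $G$ is pro-$p$ and $X^\cL(E/F^\cyc)$ has $\mu$-invariant zero. For the Akashi series to be well-defined, the first hypothesis is always necessary, and so is the second if $G$ is pro-$p$ and torsion-free.
\end{theorem}

When $G\cong\Zp^d$, the correction factor equals $\prod\big((1+T)^{[\Ga:\Ga_v]}-1\big)$, the product being over $v\in\Ssp$ with $H_v\neq1$, where $1+T$ generates $\Ga$. In \cite[Theorem 1.1]{LL} this factor is stated as a power $T^r$. The two agree when none of these primes decomposes in $F^\cyc$. Proposition \ref{prop:example} shows that the amendment is needed in general.

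Theorem \ref{thm:Euler} computes the Euler characteristic, also for non-commutative $G$. For $\Zp^d$-extensions it removes (S4) and replaces (S5) by a necessary and sufficient condition. We write $n^{(p)}$ for the $p$-part of $n$, $c_v$ for the Tamagawa number, $d_v$ for the number of nonsingular points of the reduction over the residue field, $q_v$ for the Tate period and $\rec$ for the local reciprocity map.

\begin{theorem}\label{thm:E}
Assume $(\mathrm K)$ and $G\cong\Zp^d$. Take any lifts of Kobayashi's conditions with signs $(s_v)_{v\in\Sss}$. Then $\chi(G,X^\cL(E/F_\infty))$ is well-defined if and only if
\begin{enumerate}
\item[$(a)$] the $p$-primary Selmer group $\Sel(E/F)$ is finite;
\item[$(b)$] $4\nmid[F_v:\Qp]$ whenever $s_v=+$;
\item[$(c)$] $H_v=1$ and $\log_pN_{F_v/\Qp}(q_v)\ne0$ for all $v\in\Ssp$.
\end{enumerate}
In that case it equals
\[|\sha(E/F)[p^\infty]|\times\prod_{v\nmid p}c_v^{(p)}\times\prod_{\substack{v\mid p\\ \text{good ordinary}}}(d_v^{(p)})^2\times\prod_{v\in\Ssp}\big[\Ga_v:\rec(q_v)^{\Zp}\big].\]
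\end{theorem}

If $G$ is not solvable, Nakayama's lemma does not carry torsion from $F^\cyc$ up to $F_\infty$ (see \cite{BH}). For the division field we get round this by choosing the lift well. The result is a supersingular counterpart of the formulae of \cite{CH,CSS} which needs no unproved hypothesis.

\begin{theorem}\label{thm:D}
Let $E/\QQ$ have good reduction at $p$ with $a_p=0$, and let $F=\QQ$ and $F_\infty=\QQ(E[p^\infty])$. Each of Kobayashi's two conditions has a lift for which the Akashi series is well-defined and
\[\Ak_H\big(X^\cL(E/F_\infty)\big)=\Char_\Ga\big(X^\pm(E/\QQ^\cyc)\big)\prod_{\mathrm{ord}_\ell(j_E)<0}P_\ell(\ell^{-1}\gamma_\ell).\]
If moreover $p\ge5$ and $L(E,1)\ne0$, then
\[\chi\big(G,X^\cL(E/F_\infty)\big)=|\sha(E/\QQ)[p^\infty]|\times\prod_\ell c_\ell^{(p)}\times\prod_{\mathrm{ord}_\ell(j_E)<0}d_\ell^{(p)}.\]
\end{theorem}

A lift involves a choice. The module $X^\cL(E/F_\infty)$ may depend on this choice, although the right-hand sides of the formulae do not. We do not claim that the subgroups cut out by trace conditions in ramified towers are lifts, and we do not prove the torsion conjecture over $F^\cyc$. Non-canonical lifts of the plus and minus conditions were used for CM curves by Pollack--Rubin \cite{PR}, and auxiliary free local conditions also appear in \cite{Bu}. Our global descent argument follows the pattern of \cite{CSS,Ze,LL}.

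The article is arranged as follows. The algebra we need is collected in \S\ref{S:alg}. In \S\ref{S:loc} we carry out the local calculations and construct the lifts. The Selmer groups are introduced in \S\ref{S:Sel}, where we also use the Tate pairing to find lifts for which their corank is as small as possible. The global theorems are proved in \S\ref{S:proofs}, which ends with some examples.

\section{Preliminary algebraic results}\label{S:alg}
In this section $G$ is a compact $p$-adic Lie group and $H$ is a closed normal subgroup with $\Ga=G/H\cong\Zp$. We write $\La(G)=\Zp[[G]]$. Discrete modules are $p$-primary, and Pontryagin duals $M^\vee$ carry the contragredient action. Characteristic series are taken up to units.

\subsection{Akashi series and descent}
\begin{defn}
The Akashi series of a compact $\La(G)$-module $M$ is \emph{well-defined} if the $H_i(H,M)$ are finitely generated torsion $\La(\Ga)$-modules, almost all of them finite. It is then $\Ak_H(M)=\prod_i\Char_\Ga(H_i(H,M))^{(-1)^i}$. If $G$ has no $p$-torsion and all $H_i(G,M)$ are finite, we say that $\chi(G,M)=\prod_i|H_i(G,M)|^{(-1)^i}$ is well-defined.
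\end{defn}

Let $B$ be a discrete $G$-module which is cofinitely generated over $\Zp$. Each $H^i(H,B)$ is cofinitely generated, and for $i>\dim H$ it is killed by the index of an open uniform subgroup of $H$. So $\ve(H,B)$ makes sense, and it equals $\Char_\Ga((B^H)^\vee)/\Ak_H(B^\vee)$. The next lemma is a variant of \cite[Lemma 4.5]{CSS}.

\begin{lemma}\label{lem:Zp2}
If $G\to\Ga$ factors through a quotient $G/N\cong\Zp^2$, then $\Ak_H(B^\vee)=1$.
\end{lemma}
\begin{proof}
Write $G/N=H/N\times\Ga$, let $h$ generate $H/N$, and put $M_j=H_j(N,B^\vee)$. There are exact sequences $0\to M_j/(h-1)\to H_j(H,B^\vee)\to M_{j-1}^{h=1}\to0$. As $M_j$ is finitely generated over $\Zp$, the kernel and cokernel of $h-1$ on it have the same characteristic series.
\end{proof}

Let $Y$ be a discrete $\Ga$-module, $Z$ a discrete $G$-module and $\rho:Y\to Z^H$ a $\Ga$-homomorphism. Put
\[\hh^0(\rho)=\ker\rho,\qquad\hh^1(\rho)=\coker\rho,\qquad\hh^{i+1}(\rho)=H^i(H,Z)\quad(i\ge1).\]
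These are the cohomology groups of the complex $Y\to C^0(H,Z)\to C^1(H,Z)\to\cdots$. Hence compatible short exact sequences of $Y$'s and $Z$'s give a long exact sequence of the $\hh^i$. We call $\rho$ \emph{controlled} if the $\hh^i(\rho)$ are cofinitely generated over $\Zp$ and almost all are finite, and we then set
\[e(\rho)=\prod_{i\ge0}\Char_\Ga\big(\hh^i(\rho)^\vee\big)^{(-1)^i}.\]
In a short exact sequence, if two of the maps are controlled then so is the third, and $e$ is multiplicative.

\begin{lemma}\label{lem:control}
\begin{enumerate}
\item[$(a)$] If $\rho$ is controlled and $Y^\vee$ is finitely generated and torsion over $\La(\Ga)$, then $\Ak_H(Z^\vee)$ is well-defined and equals $\Char_\Ga(Y^\vee)/e(\rho)$.
\item[$(b)$] Let $H=\Pi/\Pi'$ and let $B$ be a $\Pi$-module with $H^j(\Pi,B)=H^j(\Pi',B)=0$ for $j\ge2$. Then $\res:H^1(\Pi,B)\to H^1(\Pi',B)^H$ satisfies $\hh^i(\res)\cong H^{i+1}(H,B^{\Pi'})$ canonically, for all $i\ge0$.
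\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from the definitions. For (b), use the Hochschild--Serre spectral sequence, which has only two non-zero rows.
\end{proof}

We shall also use the notation $\hh^i$, and part (b), with $G$ in place of $H$.

\subsection{Modules over non-commutative Iwasawa algebras}
Let $G_0$ be an open normal uniform subgroup of $G$. The ring $\La(G_0)$ is a Noetherian domain. Inverting its non-zero elements in $\La(G)$ gives the total ring of fractions $Q(G)$. This ring is semisimple, being a crossed product of the skew field $Q(G_0)$, of characteristic zero, with a finite group. For a finitely generated $\La(G)$-module $M$, put
\[\rank M=[G:G_0]^{-1}\dim_{Q(G_0)}\big(Q(G)\otimes_{\La(G)}M\big).\]
We call $M$ \emph{torsion} if its rank is zero. The rank is preserved by induction from closed subgroups. The anti-involution $\iota$ of $\La(G)$ given by $g\mapsto g^{-1}$ extends to $Q(G)$.

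\begin{lemma}\label{lem:pencil}
Let $\alpha,\beta:V\to V'$ be homomorphisms of finitely generated $Q(G)$-modules. The following hold for all but finitely many $c\in\Qp$.
\begin{enumerate}
\item[$(a)$] If $\alpha$ or $\beta$ is injective, then so is $\alpha+c\beta$.
\item[$(b)$] If $\beta(\ker\alpha)\not\subseteq\alpha(V)$, then $\ker(\alpha+c\beta)$ has smaller length than $\ker\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By symmetry we may assume that $\beta$ is injective. Let $\sigma$ be a left inverse of $\beta$. Then $\ker(\alpha+c\beta)\subseteq\ker(\sigma\alpha+c)$. The sum of the submodules $\ker(\sigma\alpha+c)$ is direct, so almost all of them vanish.

(b) Write $V=V_1\oplus\ker\alpha$, and choose a simple $V_2\subseteq\ker\alpha$ with $\beta(V_2)\not\subseteq\alpha(V)$. The map $(v_1,v_2)\mapsto\alpha v_1+\beta v_2$ is injective on $V_1\oplus V_2$. For $c\ne0$ we have
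\[(\alpha+c\beta)(v_1+c^{-1}v_2)=(\alpha v_1+\beta v_2)+c\beta v_1.\]
By (a), $\alpha+c\beta$ is injective on $V_1\oplus V_2$ for almost all $c$.
\end{proof}

Part (b) of the next lemma is essentially in \cite{BH} and \cite[Lemma 2.6]{HO}.

\begin{lemma}\label{lem:Nak}
\begin{enumerate}
\item[$(a)$] Let $G$ be pro-$p$ and let $\phi:P\to P'$ be a map of finitely generated free $\La(G)$-modules. If $P_H/p\to P'_H/p$ is injective, then so is $\phi$.
\item[$(b)$] Let $G$ be of solvable type and let $M$ be a finitely generated $\La(G)$-module. If $M_H$ is $\La(\Ga)$-torsion, then $M$ is torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By passing to the inverse limit, we may assume that $H$ is a finite $p$-group. The norm element identifies $P_H/p$ with $(P/p)^H$, and likewise for $P'$. So the kernel of $P/p\to P'/p$ has no non-zero $H$-invariants, and is therefore zero. Hence $\phi$ is injective.

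(b) By induction along the filtration, it suffices to show that $M$ is torsion if $M_N$ is $\La(G/N)$-torsion, where $N\cong\Zp^r$ is normal and $G/N$ is torsion-free. Write $M$ as a quotient of $P=\La(G)^n$, and choose $n$ relations whose images in $P_N$ are independent. They define a map $\phi:P\to P$ such that $\phi_N$ is injective and $M$ is a quotient of $\coker\phi$. Let $I$ be the kernel of $\La(G)\to\La(G/N)$. Since $\La(N)$ is a power series ring over $\Zp$, each $I^k/I^{k+1}$ is a free right $\La(G/N)$-module. Thus $\phi$ is injective on $I^kP/I^{k+1}P=I^k/I^{k+1}\otimes_{\La(G/N)}P_N$. As $\bigcap_kI^k=0$, the map $\phi$ is injective, and its cokernel is torsion.
\end{proof}

\section{Elliptic curves over local fields}\label{S:loc}
Let $K$ be a finite extension of $\QQ_\ell$, let $E/K$ be an elliptic curve, and put $A=E[p^\infty]$. Let $K_\infty\supseteq K^\cyc$ be a $p$-adic Lie extension of $K$. In this section $G$, $H$ and $\Ga$ are the Galois groups of $K_\infty/K$, $K_\infty/K^\cyc$ and $K^\cyc/K$. If $\ell=p$, we put $f=[K:\Qp]$. The fields $K^\cyc$ and $K_\infty$ have $p$-cohomological dimension at most one \cite[Theorem 7.1.8]{NSW}.

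\begin{lemma}\label{lem:rank}
Let $\ell=p$ and let $B\cong(\Qp/\Zp)^r$ be a $\Gal(\bar K/K)$-module. Then $Q(G)\otimes H^1(K_\infty,B)^\vee\cong Q(G)^{rf}$.
\end{lemma}
\begin{proof}
Put $B^*=\Hom(B,\mu_{p^\infty})$. By \cite[Proposition 1.6.5]{FK}, the complex $R\Gamma(K,\La(G)\otimes B^*)$ is represented by a bounded complex $P^\bullet$ of finitely generated projective modules, and $S\otimes_{\La(G)}P^\bullet$ computes $H^\bullet(K,S\otimes B^*)$ for each simple right module $S$. By Tate's formula, the latter has Euler characteristic $-rf\dim_{\mathbb F_p}S$. A finitely generated projective module $P$ is determined by the numbers $\dim S\otimes_{\La(G)}P$, so $P^{\mathrm{odd}}\cong P^{\mathrm{even}}\oplus\La(G)^{rf}$. By local duality, $H^i(P^\bullet)=H^{2-i}(K_\infty,B)^\vee$, which is torsion for $i\ne1$. Now tensor with the semisimple ring $Q(G)$.
\end{proof}

\subsection{The ordinary case and primes away from $p$}\label{S:ord}
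In this subsection we put $J(L)=H^1(L,A)/(E(L)\otimes\Qp/\Zp)$, and $\rho:J(K^\cyc)\to J(K_\infty)^H$ is the restriction map.

\begin{lemma}\label{lem:away}
Let $\ell\ne p$. Then $J(K_\infty)$ is cofinitely generated over $\Zp$ and $\rho$ is controlled. If $H$ is finite, then $e(\rho)=1$. Otherwise $J(K_\infty)=0$ and $e(\rho)=P_v(Nv^{-1}\gamma_v)$, where $v$ is the prime of $K$.
\end{lemma}
\begin{proof}
Here $J(L)=H^1(L,A)$. By \cite[Proposition 2.4]{GV}, $J(K^\cyc)^\vee$ is finitely generated over $\Zp$ with characteristic series $P_v(Nv^{-1}\gamma_v)$. If $H$ is finite, then $K_\infty=L^\cyc$ with $L/K$ finite, and the $\hh^i(\rho)$ are finite by Lemma \ref{lem:control}(b). If $H$ is infinite, its order is divisible by $p^\infty$. As the Sylow pro-$p$ subgroups of $\Gal(\bar K/K^\cyc)$ are isomorphic to $\Zp$, the group $\Gal(\bar K/K_\infty)$ then has order prime to $p$.
\end{proof}

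Now let $\ell=p$, and let $E$ have potentially ordinary or potentially multiplicative reduction. By \cite[\S4]{CG}, there is an exact sequence $0\to C\to A\to D\to0$, with $C$ and $D$ cofree of corank one and inertia acting on $D$ through a finite group, such that $J(L)=H^1(L,D)$ for $L=K^\cyc,K_\infty$. In the potentially ordinary case, $D$ is the $p$-primary torsion of the reduced curve. Otherwise $D=(\Qp/\Zp)(\phi)$ with $\phi^2=1$, and $\phi=1$ exactly when the reduction is split multiplicative.

If the reduction is additive or non-split multiplicative, then $D(K)=0$. This is clear when $D=(\Qp/\Zp)(\phi)$. In the remaining case, inertia acts through a non-trivial group of automorphisms of the reduced curve, and this group embeds in $\mu_{p-1}\subset\mathrm{Aut}(D)$.

\begin{lemma}\label{lem:ord}
The module $J(K_\infty)^\vee$ has rank $f$, the map $\rho$ is controlled, and $e(\rho)=\ve(H,D(K_\infty))$. If the reduction is potentially ordinary, then $\Ak_H(D(K_\infty)^\vee)=1$ and $e(\rho)=1$.
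\end{lemma}
\begin{proof}
The first sentence follows from Lemmas \ref{lem:rank} and \ref{lem:control}(b). In the potentially ordinary case, the character of $D$ has infinite image and finite inertia. So $K(D)$ contains the unramified $\Zp$-extension $K^{nr}$ of $K$, and $D(K^\cyc)$ is finite. Either $D(K_\infty)$ is finite as well, or $K_\infty\supseteq K^\cyc K^{nr}$ and Lemma \ref{lem:Zp2} applies.
\end{proof}

\subsection{The supersingular case}
Let $\ell=p$ and let $E$ have potentially supersingular reduction. For an algebraic extension $L/K$, put $M(L)=\varprojlim H^1(L',T_pE)=H^1(L,A)^\vee$, where $L'$ runs over the finite subextensions. For a subgroup $\cL\subseteq H^1(L,A)$, let $\cL^\perp\subseteq M(L)$ be its annihilator. Restriction from $K^\cyc$ to $K_\infty$ is dual to $\cores:M(K_\infty)\to M(K^\cyc)$.

\begin{defn}
A \emph{signed condition} over $K_\infty$ is a $G$-stable subgroup $\cL_\infty$ of $H^1(K_\infty,A)$ such that $\cL_\infty^\perp\cong\La(G)^f$. It is a \emph{lift} of a signed condition $\cL$ over $K^\cyc$ if $\res^{-1}(\cL_\infty)=\cL$, or equivalently if $\cores(\cL_\infty^\perp)=\cL^\perp$.
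\end{defn}

For the basic example, let $K/\Qp$ be unramified and let $E$ be defined over $\Qp$, with good reduction and $a_p=0$. Let $K_n$ be the layers of $K^\cyc$. Let $\widehat E^+(K_n)$ (resp.\ $\widehat E^-(K_n)$) consist of the points of the formal group whose trace to $K_{m+1}$ is defined over $K_m$ for all even (resp.\ odd) $m$ with $0\le m<n$. \emph{Kobayashi's conditions} are $\cL^\pm=\varinjlim\widehat E^\pm(K_n)\otimes\Qp/\Zp$. By \cite[Propositions 3.1 and 3.32, Theorem 1.8]{KO}, we have $E(K^\cyc)[p]=0$, the $\cL^\pm$ are signed conditions, and
\begin{equation}\label{eq:KO}
(\cL^\pm)^\vee\cong\La(\Ga)^f\oplus\Zp^t,\qquad t=\begin{cases}2&\text{if the sign is $+$ and }4\mid f,\\0&\text{otherwise,}\end{cases}
\end{equation}
with trivial action on $\Zp^t$. Over $K^\cyc K^{nr}$, the conditions of Lei and Lim are lifts of $\cL^\pm$ by \cite[Proposition 3.8 and Corollary 3.9]{LL}. We now return to arbitrary $K$ and $E$.

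\begin{theorem}\label{thm:lift}
Let $\cL$ be a signed condition over $K^\cyc$.
\begin{enumerate}
\item[$(a)$] $\cL$ lifts to $K_\infty$ if and only if it contains $\ker(\res)=H^1(H,E(K_\infty)[p^\infty])$.
\item[$(b)$] Suppose that $G$ is pro-$p$, $E(K)[p]=0$ and $\cL$ is divisible. Let $\mathcal S$ be the set of $G$-stable subgroups of $H^1(K_\infty,A)$ whose inverse image is $\cL$. Then lifts exist, and they are the maximal elements of $\mathcal S$. If $\cL^\vee$ is free over $\La(\Ga)$, they are also the elements of $\mathcal S$ of corank at least $f$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $M=M(K_\infty)$ and $Q=Q(G)$.

(a) The condition is clearly necessary. If it holds, then $\cL^\perp\subseteq\cores(M)$, so we can pick $x_1,\dots,x_f\in M$ mapping to a basis of $\cL^\perp$. We must make them independent. By Lemma \ref{lem:rank}, there are $y_1,\dots,y_f\in M$ which are independent over $Q$.

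If $H$ is infinite, take $1\ne h\in H\cap G_0$ and put $s=h-1$ and $\eta=0$. If $H$ is finite, let $\eta=|H|^{-1}\sum_{h\in H}h$ and put $s=|H|(1-\eta)$. In both cases $s\in\La(G)$ maps to zero in $\La(\Ga)$ and is a unit of $(1-\eta)Q$. For $c\in\Zp$, the elements $x_i+csy_i$ have the same corestrictions as the $x_i$. Consider the map $Q^f\to Q\otimes M$ which they define. It is injective on $\eta Q^f$, which is $0$ or $Q(\Ga)^f$, because the corestrictions are independent. It is injective on $(1-\eta)Q^f$ for almost all $c$, by Lemma \ref{lem:pencil}(a). For such $c$ these elements span a free $\La(G)$-module, whose annihilator is a lift.

(b) As $G$ is pro-$p$, we have $E(K_\infty)[p]=0$. So lifts exist, $M_H=M(K^\cyc)$, and $M_G=H^1(K,T_pE)\cong\Zp^{2f}$. By Nakayama's lemma and Lemma \ref{lem:rank}, $M$ is free of rank $2f$.

The elements of $\mathcal S$ correspond to the submodules $N'\subseteq M$ with $\cores(N')=\cL^\perp$. Given such an $N'$, choose $x_1,\dots,x_f\in N'$ mapping to a basis of $\cL^\perp$, and let $N$ be their span. Since $M(K^\cyc)/\cL^\perp=\cL^\vee$ has no $p$-torsion, $\cL^\perp/p$ injects into $M_H/p$. By Lemma \ref{lem:Nak}(a), $N$ is free on the $x_i$. Thus every element of $\mathcal S$ lies in a lift, and maximal elements are lifts. If $N'$ itself comes from a lift, then $N'_H\to\cL^\perp$ is a surjection of free modules of equal rank, hence bijective. Nakayama's lemma shows that no proper submodule of $N'$ maps onto $\cL^\perp$. So lifts are maximal.

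Lifts have corank $f$. Conversely, suppose that $\cL^\vee$ is free and $\rank M/N'\ge f$. The $x_i$ then extend to a basis of $M$. So $N'/N$ is a torsion submodule of the free module $M/N$, and $N'=N$.
\end{proof}

\begin{corollary}\label{cor:descent}
Let $\cL_\infty$ be a lift of $\cL$. The restriction map $\rho:H^1(K^\cyc,A)/\cL\to(H^1(K_\infty,A)/\cL_\infty)^H$ satisfies $\hh^i(\rho)=0$ for all $i$.
\end{corollary}
\begin{proof}
The dual of $\rho$ is a surjection of free $\La(\Ga)$-modules of equal rank, and free $\La(G)$-modules have no higher $H$-homology.
\end{proof}

\begin{remark}
For every $E$ and $K_\infty$, some signed condition over $K^\cyc$ lifts, since $\cores(M(K_\infty))$ has rank $2f$. If $E(K)[p]=0$, the kernel of any $\La(\Ga)$-linear map $M(K^\cyc)\to\La(\Ga)^f$ with torsion cokernel is reflexive, hence free, and defines a signed condition. This covers the conditions defined by the Coleman maps of \cite{Sp} when $a_p\ne0$.
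\end{remark}

For $L/K$ finite Galois, let $(\ ,\ )_L$ be the symmetric $\Zp$-valued Tate pairing on $H^1(L,T_pE)$, and put $\langle x,y\rangle=\sum_{g\in\Gal(L/K)}(x,gy)_L\,g$. These pairings are compatible with corestriction. In the limit they give a $\La(G)$-valued pairing on $M(K_\infty)$ such that
\[\langle ax,by\rangle=a\langle x,y\rangle b^\iota,\qquad\langle y,x\rangle=\langle x,y\rangle^\iota.\]
A family $(x_i,x_i')_{1\le i\le f}$ is \emph{hyperbolic} if $\langle x_i,x_j\rangle=\langle x'_i,x'_j\rangle=0$ and $\langle x_i,x'_j\rangle=\delta_{ij}$ for all $i,j$.

\begin{lemma}\label{lem:hyp}
If $E(K_\infty)[p]=0$ and $G$ has a normal Sylow pro-$p$ subgroup, then $M(K_\infty)$ contains a hyperbolic family.
\end{lemma}
\begin{proof}
Let $L$ be the fixed field of the Sylow subgroup and $\Delta=\Gal(L/K)$. The module $U=\varprojlim E(L)/p^n$ is a lattice in $L\cong\Qp[\Delta]^f$. As $p\nmid|\Delta|$, it has a $\Zp[\Delta]$-basis $x_1,\dots,x_f$. By Tate duality, $U$ is isotropic in $H^1(L,T_pE)$, and $H^1(L,T_pE)\to\Hom(U,\Zp)$ is surjective. So there are $x'_j$ with $\langle x_i,x'_j\rangle=\delta_{ij}$. Replacing $x'_j$ by $x'_j-\frac12\sum_k\langle x'_j,x'_k\rangle x_k$ gives a hyperbolic family over $L$.

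Since $E(K_\infty)[p]=0$, these $2f$ elements have preimages in $M(K_\infty)$. Let $\Omega=\left(\begin{smallmatrix}0&1_f\\1_f&0\end{smallmatrix}\right)$. The Gram matrix of the preimages is $(1+Y)\Omega$, where the entries of $Y$ lie in the topologically nilpotent ideal $\ker(\La(G)\to\Zp[\Delta])$. As $p$ is odd, the binomial series $B=(1+Y)^{-1/2}$ converges. Write $*$ for the $\iota$-transpose. The Gram matrix is Hermitian, so $Y^*=\Omega Y\Omega$ and $B^*=\Omega B\Omega$. Hence $B(1+Y)\Omega B^*=\Omega$, and applying $B$ to the preimages gives the required family.
\end{proof}

\section{Multiply signed Selmer groups}\label{S:Sel}
We return to the notation of the introduction, with $E/F$ arbitrary, $F_\infty/F$ admissible and $A=E[p^\infty]$. Let $\So$ be the set of primes above $p$ outside $\Sss$. Fix a finite set $\Sigma$ of finite primes containing those above $p$, those of bad reduction and those ramified in $F_\infty$. Let $G_\Sigma(\cF)$ be the Galois group over $\cF$ of the maximal extension of $F$ unramified outside $\Sigma$ and the infinite places.

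\subsection{Selmer groups over admissible extensions}
For each $v\in\Sss$, fix a signed condition over $F_v^\cyc$ and a lift of it to $F_{\infty,w}$. The letter $\cL$ stands for these choices.

\begin{defn}
Let $\cF$ be $F^\cyc$ or $F_\infty$. For $v\in\Sigma$, let $J(\cF_w)$ be the quotient of $H^1(\cF_w,A)$ by the chosen condition if $v\in\Sss$, and by $E(\cF_w)\otimes\Qp/\Zp$ otherwise. Let $J_v(\cF)$ be the $\Gal(\cF/F)$-module coinduced from $J(\cF_w)$. We put
\[\Sel^\cL(E/\cF)=\ker\Big(\lambda_\cF:H^1(G_\Sigma(\cF),A)\lra\bigoplus_{v\in\Sigma}J_v(\cF)\Big),\qquad X^\cL(E/\cF)=\Sel^\cL(E/\cF)^\vee.\]
\end{defn}

The dual is finitely generated over the relevant Iwasawa algebra. For Kobayashi's conditions and the lifts of Lei and Lim, these are the groups of \cite{LL}.

Let $\rho_v:J_v(F^\cyc)\to J_v(F_\infty)^H$ be the restriction map. By Shapiro's lemma, $\hh^i(\rho_v)$ is coinduced, from $\Ga_v$ to $\Ga$, from the corresponding local group in \S\ref{S:loc}. So $\rho_v$ is controlled, and $e(\rho_v)$ is the local factor computed there, viewed over $\La(\Ga)\supseteq\La(\Ga_v)$.

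\begin{proposition}\label{prop:tors}
\begin{enumerate}
\item[$(a)$] Suppose that $X^\cL(E/F^\cyc)$ is torsion. If $G$ is of solvable type, or if $G$ is pro-$p$ and $X^\cL(E/F^\cyc)$ is finitely generated over $\Zp$, then $X^\cL(E/F_\infty)$ is torsion.
\item[$(b)$] Suppose that $\Ak_H(X^\cL(E/F_\infty))$ is well-defined. Then $X^\cL(E/F^\cyc)$ is torsion. If $G$ is pro-$p$ and torsion-free, then so is $X^\cL(E/F_\infty)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $X=X^\cL(E/F_\infty)$. Restriction on global $H^1$ has kernel and cokernel cofinitely generated over $\Zp$, and the $\rho_v$ are controlled. By the snake lemma, $X_H\to X^\cL(E/F^\cyc)$ has kernel and cokernel finitely generated over $\Zp$. The first case of (a) now follows from Lemma \ref{lem:Nak}(b). In the second case $X$ is finitely generated over $\La(H)$ by Nakayama's lemma, hence torsion. The first claim of (b) is also clear. For the last claim, a finite free resolution gives $\rank X=\sum_i(-1)^i\rank_{\La(\Ga)}H_i(H,X)$.
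\end{proof}

The next argument is that of \cite[Proposition 4.12]{LL}, adapted to allow $p$-torsion points.

\begin{proposition}\label{prop:surj}
Let $\cF$ be $F^\cyc$ or $F_\infty$. If $X^\cL(E/\cF)$ is torsion, then $H^2(G_\Sigma(\cF),A)=0$ and $\lambda_\cF$ is surjective.
\end{proposition}
\begin{proof}
As $F^\cyc$ is itself admissible, we may take $\cF=F_\infty$. Put $Y^i=H^i(G_\Sigma(F_\infty),A)^\vee$ and $\mathbf H=\varprojlim H^1(G_\Sigma(L),T_pE)$, where $L$ runs over the finite subextensions. Poitou--Tate duality gives an exact sequence
\begin{equation}\label{eq:PT}
0\lra Y^2\lra\mathbf H\lra\bigoplus_{v\in\Sigma}\La(G)\otimes_{\La(G_v)}M(F_{\infty,w})\lra Y^1,
\end{equation}
where $M(F_{\infty,w})=H^1(F_{\infty,w},A)^\vee$ for every $v$. If $\mathfrak S\subseteq\mathbf H$ is the inverse image of $\bigoplus_vJ_v(F_\infty)^\vee$, we obtain
\[0\lra Y^2\lra\mathfrak S\lra\bigoplus_vJ_v(F_\infty)^\vee\lra Y^1\lra X^\cL(E/F_\infty)\lra0.\]
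The direct sum has rank $[F:\QQ]$ by \S\ref{S:loc}, and $\rank Y^1-\rank Y^2=[F:\QQ]$ by \cite[Theorem 3.2]{OV}. So $\mathfrak S$ is torsion, and it suffices to show that $\mathbf H$ is torsion-free over $\La=\La(G_0)$.

Jannsen's spectral sequence \cite[Theorem 1]{Ja} gives an exact sequence
\[0\lra\Ext^1_\La(Y^0,\La)\lra\mathbf H\lra\Hom_\La(Y^1,\La).\]
Since $Y^0$ is finitely generated over $\Zp$, the first term vanishes if $\dim G\ge2$. If $\dim G=1$, then $Y^0$ is finite by \cite{Ri}, and the term again vanishes.
\end{proof}

\subsection{Lifts with minimal Selmer corank}
Let $X(E/F_\infty)$ be the dual of the classical Selmer group, and put $\delta=\sum_{v\in\Sss}[F_v:\Qp]$. By \cite[\S4]{CG}, the classical Selmer group over $F_\infty$ imposes no condition at $\Sss$. Write $M_v=M(F_{\infty,w})$, and let $N_v\subseteq M_v$ be the annihilator of the lift. Then
\begin{equation}\label{eq:classical}
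\bigoplus_{v\in\Sss}\La(G)\otimes_{\La(G_v)}N_v\lra X(E/F_\infty)\lra X^\cL(E/F_\infty)\lra0
\end{equation}
is exact, so $\rank X^\cL(E/F_\infty)\ge\rank X(E/F_\infty)-\delta$.

We call a closed subgroup $U\subseteq G$ \emph{anisotropic} if the only $u\in\La(G)$ with $u(g-g^{-1})u^\iota=0$ for all $g\in U$ is $u=0$.

\begin{proposition}\label{prop:generic}
Suppose that for every $v\in\Sss$ the group $H_v$ is infinite, $E(F_{\infty,w})[p]=0$, and $G_v$ is anisotropic in $G$ and has a normal Sylow pro-$p$ subgroup. Then any signed conditions over $F^\cyc$ have lifts for which
\[\rank X^\cL(E/F_\infty)=\rank X(E/F_\infty)-\delta.\]
\end{proposition}
\begin{proof}
Put $Q=Q(G)$ and $V=\bigoplus_{v\in\Sss}Q\otimes_{\La(G_v)}M_v$. Give $V$ the orthogonal sum of the Hermitian forms induced by the local pairings. Let $W$ be the kernel of the natural map $\pi:V\to Q\otimes X(E/F_\infty)$.

We claim that $W$ is isotropic. By \eqref{eq:PT}, $W$ is spanned by the localizations at $\Sss$ of those classes in $\mathbf H$ which annihilate the Kummer images at all other primes. At each finite layer $L$, such a class lies in $\varprojlim E(L_u)/p^n$ for every prime $u$ not above $\Sss$, and these groups are isotropic. The local Tate pairings of two global classes sum to zero, so the sum over the primes above $\Sss$ vanishes. The same holds for Galois conjugates of the classes, and the claim follows.

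By Lemma \ref{lem:hyp}, each $M_v$ contains a hyperbolic family. Number the union of such families as $(x_i,x'_i)_{1\le i\le\delta}$, with $x_i,x'_i\in M_{v(i)}$, and define
\[\alpha:Q^\delta\lra Q\otimes X(E/F_\infty),\qquad(u_i)\longmapsto\pi\Big(\sum_iu_ix_i\Big).\]
Choose the families so that $\ker\alpha$ has minimal length. We show that $\ker\alpha=0$.

If not, clearing denominators gives $u=(u_i)\in\ker\alpha\cap\La(G)^\delta$ with some $u_j\ne0$. There is then $g\in G_{v(j)}$ such that $a=g-g^{-1}$ satisfies $u_jau_j^\iota\ne0$. Define $\beta:Q^\delta\to Q\otimes X(E/F_\infty)$ by $(t_i)\mapsto\pi(t_jax'_j)$. The vector $\xi=\sum u_ix_i$ lies in $W$, so it is orthogonal to $W+\sum Qx_i$. On the other hand,
\[\langle u_jax'_j,\xi\rangle=u_jau_j^\iota\ne0.\]
Hence $\beta(u)\notin\alpha(Q^\delta)$. Since $a+a^\iota=0$, replacing $x_j$ by $x_j+cax'_j$ with $c\in\Zp$ keeps the family hyperbolic. It changes $\alpha$ into $\alpha+c\beta$. By Lemma \ref{lem:pencil}(b), this contradicts minimality.

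Now choose $z_i\in M_{v(i)}$ whose corestrictions form bases of the annihilators of the given conditions. This is possible because $E(F_{\infty,w})[p]=0$. Take $1\ne h_v\in H_v\cap G_0$. Each $h_v-1$ is a unit of $Q$, so the elements $\pi((h_{v(i)}-1)x_i)$ are independent. By Lemma \ref{lem:pencil}(a), for almost all $c\in\Zp$ the elements $z_i+c(h_{v(i)}-1)x_i$ have independent images under $\pi$. They have the same corestrictions as the $z_i$. So they span free modules $N_v$ which define lifts, and the first map of \eqref{eq:classical} is injective.
\end{proof}

If $G$ is pro-$p$ and torsion-free, then $\La(G)$ is a domain and every non-trivial subgroup is anisotropic. So for such $G$, under (K) and with $H_v$ infinite for all $v\in\Sss$, there are lifts making $X^\cL(E/F_\infty)$ torsion if and only if $X(E/F_\infty)$ has its conjectured rank $\delta$ (see \cite{CH,OV}).

The Iwasawa algebras arising from division fields over $\QQ$ have zero divisors. There we use the fact that a Cartan subgroup acts without multiplicities on the irreducible representations of $\mathrm{PGL}_2$. Identify $\Zp^2$ with $\ZZ_{p^2}$, the unramified quadratic extension of $\Zp$.

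\begin{lemma}\label{lem:aniso}
Let $U\subseteq\mathcal G$ be closed subgroups of $\mathrm{GL}_2(\Zp)$. Suppose that $U$ contains $\ZZ_{p^2}^\times$ and an element $\sigma$ which is semilinear for the conjugation $t\mapsto\bar t$ of $\ZZ_{p^2}$. Then $U/\mu_{p-1}$ is anisotropic in $\mathcal G/\mu_{p-1}$.
\end{lemma}
\begin{proof}
Let $u\in\La(\mathcal G/\mu_{p-1})$ be non-zero, with $u(g-g^{-1})u^\iota=0$ for all $g\in U$. Let $z$ be the class of the scalar matrix $1+p$. The relations for $g$ and $zg$ give $(z-z^{-1})ugu^\iota=0$. The central elements $z-z^{-1}$ and $z-1$ are not zero divisors. Hence
\begin{equation}\label{eq:ugu}
ugu^\iota=0\qquad\text{for all }g\in U.
\end{equation}
After dividing $u$ by a power of $z-1$, we may assume that its image in $\La(\mathcal G/\Zp^\times)$ is non-zero.

By the $p$-adic Stone--Weierstrass theorem, the regular functions on $\mathrm{PGL}_2$ are dense in the continuous $\Qp$-valued functions on $\mathcal G/\Zp^\times$. They are spanned by the matrix coefficients of the representations $\mathrm{Sym}^{2k}\otimes\det^{-k}$. So $\tau(u)\ne0$ for one such representation $\tau$. It carries an invariant non-degenerate symmetric form $(\ ,\ )$, for which $\tau(u^\iota)$ is the adjoint of $\tau(u)$.

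Over $\QQ_{p^2}$, the space of $\tau$ has a basis $e_{-k},\dots,e_k$ on which $t\in\ZZ_{p^2}^\times$ acts by the distinct characters $(t/\bar t)^j$. The form pairs $e_j$ only with $e_{-j}$, and $\sigma$ exchanges the lines spanned by $e_j$ and $e_{-j}$. The linear span of $\tau(U)$ contains the projector onto $e_{-j}$. Composing with $\tau(\sigma)$, we see that it contains the operator $\xi\mapsto(\xi,e_j)e_j$. Now \eqref{eq:ugu} gives $(\xi,\tau(u)e_j)\,\tau(u)e_j=0$ for all $\xi$ and $j$. Thus $\tau(u)=0$, a contradiction.
\end{proof}

\section{Proofs of main results}\label{S:proofs}
We keep the notation of \S\ref{S:Sel} and begin with the Akashi series.

\begin{theorem}\label{thm:main}
If $X^\cL(E/F^\cyc)$ and $X^\cL(E/F_\infty)$ are torsion, then $\Ak_H(X^\cL(E/F_\infty))$ is well-defined and is given by the formula in Theorem \ref{thm:A}. If $G\cong\Zp^d$, this formula reads
\[\Ak_H\big(X^\cL(E/F_\infty)\big)=\Char_\Ga\big(X^\cL(E/F^\cyc)\big)\prod_{v\in\Ssp,\ H_v\ne1}\big((1+T)^{[\Ga:\Ga_v]}-1\big).\]
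\end{theorem}
\begin{proof}
By Proposition \ref{prop:surj}, the sequence
\begin{equation}\label{eq:SES}
0\lra\Sel^\cL(E/\cF)\lra H^1(G_\Sigma(\cF),A)\lra\bigoplus_{v\in\Sigma}J_v(\cF)\lra0
\end{equation}
is exact for $\cF=F^\cyc,F_\infty$, and $H^j(G_\Sigma(\cF),A)=0$ for $j\ge2$. By Lemma \ref{lem:control}(b), restriction on the middle terms is controlled, with $e=\ve(H,E(F_\infty)[p^\infty])$. Hence the restriction map $\rho$ on Selmer groups is controlled, and
\[e(\rho)\prod_{v\in\Sigma}e(\rho_v)=\ve(H,E(F_\infty)[p^\infty]).\]
The factors $e(\rho_v)$ are given by Lemmas \ref{lem:away} and \ref{lem:ord} and Corollary \ref{cor:descent}. For $v\nmid p$, the group $H_v$ is infinite exactly when $v\in R$. Lemma \ref{lem:control}(a) now gives the general formula.

Let $G\cong\Zp^d$. Then $R$ is empty. The group $E(F^\cyc)[p^\infty]$ is finite \cite{Ri}, so the global factor is $1$; this is trivial if $d=1$ and follows from Lemma \ref{lem:Zp2} otherwise. For $v\in\Spm$, the factor is $1$ if $H_v=1$. If $H_v\ne1$, Lemma \ref{lem:Zp2} shows that it is $\Char_{\Ga_v}(D_v(F_v^\cyc)^\vee)$. This module is zero unless $v\in\Ssp$, when it is $\Zp$ with trivial action. Finally, $\Ga_v$ is generated by $(1+T)^{[\Ga:\Ga_v]}$.
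\end{proof}

We turn to Euler characteristics. For $v\in\Sss$, let $\cL_{v,0}$ be the inverse image in $H^1(F_v,A)$ of the signed condition, and assume that it contains $E(F_v)\otimes\Qp/\Zp$. Put
\[\chi_v=\begin{cases}
c_v^{(p)}&v\nmid p,\ v\notin R,\\
c_v^{(p)}d_v^{(p)}&v\in R,\\
|\cL_{v,0}/(E(F_v)\otimes\Qp/\Zp)|&v\in\Sss,\\
|D_v(F_v)|^2\,\chi\big(G_v,D_v(F_{\infty,w})^\vee\big)^{-1}&v\in\So\setminus\Ssp,\\
|H_1(G_v,\Zp)/\Zp\rec(q_v)|\prod_{i\ge2}|H_i(G_v,\Zp)|^{(-1)^{i-1}}&v\in\Ssp.
\end{cases}\]
We say that $\chi_v$ is well-defined if all the groups whose orders occur in it are finite.

\begin{theorem}\label{thm:Euler}
Keep the above assumption on the $\cL_{v,0}$. Suppose that $G$ has no $p$-torsion and that $E(F_\infty)[p]=0$. Suppose also that $X^\cL(E/F_\infty)$ is torsion or that $G$ is of solvable type. Then $\chi(G,X^\cL(E/F_\infty))$ is well-defined if and only if $\Sel(E/F)$ is finite and every $\chi_v$ is well-defined. In that case it equals $|\sha(E/F)[p^\infty]|\prod_{v\in\Sigma}\chi_v$.
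\end{theorem}
\begin{proof}
Fix $v\in\Sigma$ and write $K=F_v$, $K_\infty=F_{\infty,w}$ and $J(K)=H^1(K,A)/(E(K)\otimes\Qp/\Zp)$. Let $l_v:J(K)\to J(K_\infty)^{G_v}$ be the restriction map, and form $\hh^i(l_v)$ with respect to $G_v$. We claim that these groups are all finite if and only if $\chi_v$ is well-defined, and that then $\chi_v=\prod_i|\hh^i(l_v)|^{(-1)^i}$. Recall that $H^2(K,A)=0$.

Let $v\nmid p$. If $v\in R$, then $J(K_\infty)=0$ and $|J(K)|=|E(K)[p^\infty]|=c_v^{(p)}d_v^{(p)}$. If $v\notin R$, then $H_v$ has order prime to $p$, and we may replace $K_\infty$ by $K^\cyc$. Then $\hh^i(l_v)=0$ for $i\ge1$ by Lemma \ref{lem:control}(b), and $|\ker l_v|=c_v^{(p)}$ by \cite[\S3]{Gr}.

Let $v\in\Sss$. Then $J(K_\infty)$ is cofree, so it has no higher cohomology, and its invariants are divisible of the same corank as $J(K)$. Thus $l_v$ is surjective as soon as its kernel $\cL_{v,0}/(E(K)\otimes\Qp/\Zp)$ is finite.

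Let $v\in\So$. Then $l_v$ is the composite of $a:J(K)\to H^1(K,D)$ with the restriction map $b$, and $\hh^i(b)=H^{i+1}(G_v,D(K_\infty))$ by Lemma \ref{lem:control}(b). Suppose first that $v\notin\Ssp$. Then $D(K)$ is finite, so $H^2(K,C)=0$ by duality, and $a$ is surjective. Its kernel has order $|D(K)|$. For good reduction this is \cite[Proposition 2.5]{Gr}. Otherwise $D(K)=0$, so $H^1(K,C)$ is divisible of corank $[K:\Qp]$, and its image is the Kummer image. The claim follows in this case.

If $v\in\Ssp$, the Tate parametrization shows that $a$ identifies $J(K)$ with the kernel of evaluation at $\rec(q_v)$ on $H^1(K,\Qp/\Zp)$. So $\ker l_v$ is dual to $H_1(G_v,\Zp)/\Zp\rec(q_v)$. If this is finite, evaluation maps the infinite group $\ker b$ onto $\Qp/\Zp$. Then $l_v$ and $b$ have the same image, and $\hh^i(l_v)=\hh^i(b)$ for $i\ge1$. This proves the claim.

Since $E(F_\infty)[p]=0$, we have $H^1(G_\Sigma(F),A)=H^1(G_\Sigma(F_\infty),A)^G$, and there is an exact sequence
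\[0\lra\Sel(E/F)\lra\Sel^\cL(E/F_\infty)^G\lra\bigoplus_v\ker l_v.\]
So either side of the asserted equivalence implies that $\Sel(E/F)$ and $X^\cL(E/F_\infty)_G$ are finite, and we may assume this. Then $X^\cL(E/F_\infty)_H$ is $\La(\Ga)$-torsion. Hence $X^\cL(E/F_\infty)$ is torsion, by hypothesis or by Lemma \ref{lem:Nak}(b), and Proposition \ref{prop:surj} applies to $F_\infty$.

As $\Sel(E/F)$ is finite and $E(F)[p]=0$, the compact Selmer group over $F$ vanishes. By Poitou--Tate duality, $H^2(G_\Sigma(F),A)=0$ and $H^1(G_\Sigma(F),A)\to\bigoplus_vJ(F_v)$ is surjective. Compare the resulting short exact sequence with \eqref{eq:SES} for $F_\infty$. All $\hh^i$ of the middle map vanish by Lemma \ref{lem:control}(b). Therefore
\[\Sel^\cL(E/F_\infty)^G/\Sel(E/F)\cong\bigoplus_v\hh^0(l_v),\qquad H^i\big(G,\Sel^\cL(E/F_\infty)\big)\cong\bigoplus_v\hh^i(l_v)\quad(i\ge1).\]
The theorem follows from the claim and the equality $\Sel(E/F)=\sha(E/F)[p^\infty]$.
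\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:E}]
By (K) we have $E(F)[p]=0$, hence $E(F_\infty)[p]=0$. So Theorem \ref{thm:Euler} applies, with $R$ empty. For $v\in\Sss$, \eqref{eq:KO} gives $\cL_{v,0}\cong(\cL^{s_v})^{\Ga_v}\cong(\Qp/\Zp)^{[F_v:\Qp]+t}$. Thus $\chi_v$ is well-defined exactly when $t=0$, and it is then $1$.

Let $v\in\So\setminus\Ssp$ and $B=D_v(F_{\infty,w})$. As $D_v(F_v)$ is finite, there is $g\in G_v$ such that $g-1$ acts on $B$ as a non-zero element of $\Zp$. Since $G_v$ is abelian, this element kills every $H^i(G_v,B)$, so these groups are finite. If $v\in\Spm$, then $B=0$. Otherwise $\Ak_{H_v}(B^\vee)=1$ by Lemma \ref{lem:ord}, and so $\chi(G_v,B^\vee)=1$ by \cite[Theorem 3.6]{CFKSV}. Hence $\chi_v=|D_v(F_v)|^2$. This is $(d_v^{(p)})^2$ for good reduction and $1$ otherwise.

For $v\in\Ssp$, the group $G_v/\rec(q_v)^{\Zp}$ is finite if and only if $G_v=\Ga_v$ and $\rec(q_v)\ne1$ in $\Ga_v$. This is condition (c). In that case $H_i(G_v,\Zp)=0$ for $i\ge2$.
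\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Over $\ZZ_{p^2}$, the formal group of $E$ is a Lubin--Tate group \cite[\S8]{Kob}. So the decomposition group $G_p\subset\mathrm{GL}_2(\Zp)$ contains $\ZZ_{p^2}^\times$ with index two, and its other elements are semilinear. In particular $G_p$ contains the group of scalars $\mu=\mu_{p-1}$. Let $F'_\infty$ be the fixed field of $\mu$. It is an admissible extension of $\QQ$.

We apply Proposition \ref{prop:generic} to $F'_\infty$. The group $G_p/\mu$ has dimension two and a normal Sylow pro-$p$ subgroup, and it is anisotropic by Lemma \ref{lem:aniso}. Since $-1\in\mu$, we have $E(F'_{\infty,w})[p]=0$. So there is a lift with $\rank X^\cL(E/F'_\infty)=\rank X(E/F'_\infty)-1$.

The Galois action on $A$ is trivial over $F_\infty$. The weak Leopoldt conjecture for cyclotomic $\Zp$-extensions \cite[Theorem 10.3.25]{NSW} therefore gives $H^2(G_\Sigma(F_\infty),A)=0$. As $p\nmid|\mu|$, the same holds over $F'_\infty$. By \cite[Theorem 3.2]{OV}, $H^1(G_\Sigma(F'_\infty),A)$ has corank one. Hence $\rank X(E/F'_\infty)\le1$, and $X^\cL(E/F'_\infty)$ is torsion.

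The module $X^\pm(E/\QQ^\cyc)$ is torsion by \cite[Theorem 1.2]{Kob}, and $R$ consists of the primes with $\mathrm{ord}_\ell(j_E)<0$. So Theorem \ref{thm:main} gives the first formula over $F'_\infty$. If $p\ge5$, then $G/\mu$ has no $p$-torsion. If also $L(E,1)\ne0$, then $\Sel(E/\QQ)$ is finite \cite[Theorem 14.2]{Ka}. We have $\chi_p=1$ by \eqref{eq:KO}, so Theorem \ref{thm:Euler} gives the second formula over $F'_\infty$.

It remains to pass to $F_\infty$. Let $\eta\in\La(G_p)$ be the idempotent of the trivial character of $\mu$. Corestriction identifies $\eta M(F_{\infty,w})$ with $M(F'_{\infty,w})$; let $N'$ be the annihilator in it of the lift just chosen. The central element $-1\in H_p$ forces $H^1(H_p,A)=0$, so Theorem \ref{thm:lift}(a) provides some lift to $F_{\infty,w}$, with annihilator $N$. Then $N'\oplus(1-\eta)N$ is free of rank one and also defines a lift. For this lift, $\Sel^\cL(E/F_\infty)^\mu=\Sel^\cL(E/F'_\infty)$. Since $\mu\subset H$ has order prime to $p$, the Akashi series and the Euler characteristics over $F_\infty$ and $F'_\infty$ coincide.
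\end{proof}

The proof shows that $X^\cL(E/F_\infty)_\mu$ is torsion. We make no assertion about the other $\mu$-eigenspaces, which contribute to neither invariant. For the other two towers named in the introduction, every lift works.

\begin{corollary}
Let $E/\QQ$ have good reduction at $p$ with $a_p=0$. Take any lift of the plus or the minus condition.
\begin{enumerate}
\item[$(a)$] Let $F$ be imaginary quadratic with $p$ inert, let $F_\infty$ be its $\Zp^2$-extension, and let $E^F$ be the quadratic twist of $E$ by $F$. Then
\[\Ak_H\big(X^\cL(E/F_\infty)\big)=\Char_\Ga\big(X^\pm(E/\QQ^\cyc)\big)\Char_\Ga\big(X^\pm(E^F/\QQ^\cyc)\big).\]
\item[$(b)$] Let $F=\QQ(\mu_p)$ and $F_\infty=\QQ(\mu_{p^\infty},m^{1/p^\infty})$, where $m>1$ is an integer. Then
\[\Ak_H\big(X^\cL(E/F_\infty)\big)=\Char_\Ga\big(X^\pm(E/\QQ(\mu_{p^\infty}))\big)\prod_{v\mid m,\ v\nmid p}P_v(Nv^{-1}\gamma_v).\]
\end{enumerate}
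\end{corollary}
\begin{proof}
In (b) we use the conditions over $\Qp(\mu_{p^\infty})$ defined in \cite[\S2]{Kob}; they are signed conditions by \cite[Proposition 3.32]{KO}. In both cases $G$ is of solvable type and $E(F_{\infty,w})[p]=0$ for $w\mid p$. In (a), decomposing under $\Gal(F/\QQ)$ gives $X^\pm(E/F^\cyc)=X^\pm(E/\QQ^\cyc)\oplus X^\pm(E^F/\QQ^\cyc)$. All the cyclotomic modules are torsion by \cite[Theorems 1.2 and 2.2]{Kob}. Now apply Theorem \ref{thm:A}.
\end{proof}

We close by showing that the correction factor need not be a power of $T$, even under the hypotheses of \cite{LL}.

\begin{proposition}\label{prop:example}
For every odd $p$, there are $E$, $F$ and $F_\infty$ satisfying all hypotheses of \cite[Theorem 1.1]{LL} such that, for all choices of signs,
\[\Ak_H\big(X^\cL(E/F_\infty)\big)=\big((1+T)^p-1\big)^2\,\Char_\Ga\big(X^\cL(E/F^\cyc)\big).\]
\end{proposition}
\begin{proof}
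Let $F_0$ be a real quadratic field in which $p=uu'$ splits. By weak approximation, choose $E_0/F_0$ with good reduction and $a_u=0$ at $u$, split multiplicative reduction at $u'$, and multiplicative reduction at some prime $\mathfrak l\nmid p$. By the Grunwald--Wang theorem, choose $F'/F_0$ cyclic of degree $p$ in which $u$ splits and whose completion at $u'$ is the first layer of $\Qp^\cyc$. The field $F'$ is totally real, and $E_0/F'$ is modular by \cite{FLS} and cyclic base change.

Consider the quadratic characters of $F'$ which are trivial at the primes above $p$ and have prescribed signs at infinity. Their unramified component at a prime above $\mathfrak l$ can be chosen to make the root number of the twist of $E_0$ equal to $+1$. By \cite[Theorem B]{FH}, there are such characters $\psi_1$, totally even, and $\psi_2$, totally odd, with $L(E_0/F',\psi_i,1)\ne0$. Let $E/F'$ be the twist by $\psi_1$, and let $F$ be the CM field cut out by $\psi_1\psi_2$. Both twists have a prime of multiplicative reduction, so \cite[Theorem A]{Zh} applies to them, and $\Sel(E/F)$ is finite.

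The Tate period $q\in\Qp$ at $u'$ is transcendental \cite{BDGP}, so $\log_pq\ne0$. Theorem \ref{thm:E} with $d=1$ shows that $X^\cL(E/F^\cyc)_\Ga$ is finite. Hence $X^\cL(E/F^\cyc)$ is torsion.

Let $F_\infty$ be the compositum of all $\Zp$-extensions of $F$. The supersingular primes have completion $\Qp$, so (S4) holds and $\Ga\cong\Gal(\QQ^\cyc/\QQ)$. The set $\Ssp$ consists of two complex conjugate primes $v,\bar v$, each with $[\Ga:\Ga_v]=p$. The minus part of the unit group of $F$ is finite, so by class field theory the inertia group of $v$ in $G$ has rank $[F_v:\Qp]=p$. Thus $H_v$ and $H_{\bar v}$ are non-trivial, and Theorem \ref{thm:main} applies.
\end{proof}

\end{document}
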